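\documentclass[12pt]{iopart}
\begin{document}

\letter{Integrability of the SU(N) Self-Dual Sine-Gordon Model beyond
the Marginal Case}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The SU($N$) self-dual sine-Gordon model is known to be integrable when its
interaction is marginal. We show that, once built on the affine simple
roots, it is also integrable for every $N$ when the interaction is strongly
relevant. It then describes a ring of $N$ coupled SU(2)$_1$ theories, for
which we construct an exactly conserved charge of spin two. We propose the
corresponding kink $S$-matrix and obtain from it the masses and the
thermodynamic Bethe ansatz equations, which are tested against conformal
perturbation theory up to fourth order. The solution is applied to coupled
wires and to deconfinement. For $N\to\infty$ it gives, in closed form, the
free energy of an interacting model of competing orders in $2+1$ dimensions.
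\end{abstract}
\pacs{75.10.Pq; 11.10.Kk; 11.55.Ds}
\begin{center}
{\it Keywords\/} Sine-Gordon model; Self-duality; Integrable field theory;
Thermodynamic Bethe ansatz; Coupled wires
\end{center}

When a duality exchanges two competing orders, symmetry alone fixes the
position of the transition between them. It says much less about what
happens there. A self-dual point may be critical, as in the Ising chain, or
it may be a point of coexistence, as in the Potts chain with more than four
states. In field theory the question is hard because two mutually non-local
interactions reach strong coupling together, so that neither can be treated
semiclassically. Self-dual theories which are also integrable are therefore
of particular value, but few are known that involve several bosonic fields.

This letter is devoted to the following self-dual sine-Gordon (SDSG) model,
with $N\geq 3$:
\begin{equation}
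\fl {\cal H}=\frac12\left[(\partial_x\vec\Phi)^2+(\partial_x\vec\Theta)^2\right]
-\sum_{j=1}^{N}g_j\left[:\!\cos(\beta\,\vec\alpha_j\cdot\vec\Phi)\!:
+:\!\cos(\beta\,\vec\alpha_j\cdot\vec\Theta)\!:\right].
\label{model}
\end{equation}
Here $\vec\Phi$ has $N-1$ components and $\vec\Theta$ is its dual field. The
unit vectors $\vec\alpha_j=(\vec e_j-\vec e_{j+1})/\sqrt2$, with $j$ defined
modulo $N$, are the simple roots of SU($N$) together with the lowest root.
The cosines have scaling dimension $\beta^2/4\pi$. Carrying
$e^{i\beta\vec\alpha_j\cdot\vec\Phi}$ around
$e^{i\beta\vec\alpha_k\cdot\vec\Theta}$ produces the phase
$e^{i\beta^2\vec\alpha_j\cdot\vec\alpha_k}$, so the interaction is local only
if $\beta^2$ is a multiple of $4\pi$. It is irrelevant for
$\beta^2\geq12\pi$, and just two cases remain: $\beta^2=8\pi$ and
$\beta^2=4\pi$.

Lecheminant and Totsuka \cite{LT} treated the marginal case $\beta^2=8\pi$,
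with one coupling $g$ common to all the roots \cite{BH}. They rewrote that
model as the SO($N$)$_2$ Wess-Zumino-Novikov-Witten (WZNW) model with a
current-current interaction, and related it to the integrable theory of
Andrei and Destri \cite{AD}. For $g>0$ it is massive and the transition is of
first order. Their mapping requires the cosines to be products of currents,
and does not extend to $\beta^2=4\pi$. The latter case, which arises in the
problem of deconfinement \cite{KTK}, reduces to free fermions for $N=2$
\cite{LGN}. Lecheminant \cite{L07} showed that a Z$_N$ parafermionic sector
decouples from it for any $N$, and argued that the other sector is gapped.
For $N=3$, where (\ref{model}) contains all the roots, he identified that
sector with an integrable deformation of a ${\cal W}_3$ minimal model
\cite{dVF}. For $N\geq4$, to our knowledge, neither integrability nor the
spectrum has been obtained, whether all the roots are kept or only those
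which join neighbouring chains \cite{CLM}.

We shall find that the model (\ref{model}) leads to an integrable theory in
both cases. At $\beta^2=8\pi$ it flows to the theory of Ref.~\cite{LT}. At
$\beta^2=4\pi$, and for every $N$, it has conserved charges of spin $\pm2$ as
soon as the $|g_j|$ are equal. This is derived to all orders of conformal
perturbation theory. For $g_j=g>0$ we then propose the exact $S$-matrix,
which leads to the masses $M_a=4\pi g\sin(\pi a/N)$, $a=1,\ldots,N-1$, and to
the free energy at all temperatures. The $S$-matrix has the status usual in
the bootstrap approach: it is a conjecture, supported by quantitative tests,
and is not deduced from the Hamiltonian.

The marginal case is quickly dealt with. Renormalization generates the
missing roots, so let $g_{jk}=g_{kj}$, with $g_{jj}=0$, multiply the two
cosines of the root $(\vec e_j-\vec e_k)/\sqrt2$. Their operator product
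expansion (OPE) gives the one-loop equation
$\dot g_{jk}=\pi\sum_{j'}g_{jj'}g_{j'k}$ for $j\neq k$, the dot being the
derivative with respect to the logarithm $l$ of the length scale. For
$g_j=g>0$ the matrix $\pi g_{jk}$ is circulant. Its eigenvalues $\lambda_q$
start from $2\pi g\cos(2\pi q/N)$, sum to zero, and obey
$\dot\lambda_q=\lambda_q^2-N^{-1}\sum_{q'}\lambda_{q'}^2$. The quantities
$w_q=1/(\lambda_0-\lambda_q)$, $q\neq0$, thus satisfy
$\dot w_q=1-2\lambda_0w_q$ with $\lambda_0=N^{-1}\sum_q1/w_q$, whence
\begin{equation}
\fl w_q=\left[\tau+w_q(0)\right]D(\tau),\qquad dl=D(\tau)\,d\tau,\qquad
D(\tau)=\prod_{q\neq0}\left[1+\tau/w_q(0)\right]^{-2/N}.
\end{equation}
For $N\geq3$, $\tau$ diverges at a finite $l$ and $w_q/w_{q'}\to1$, which
means that all the $g_{jk}$ become equal. Any given accuracy is reached when
the couplings are a fixed multiple of $g$, hence in the perturbative regime
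if $g$ is small. The symmetry is dynamically enlarged \cite{LBF}, and one
recovers the massive SO($N$)$_2$ model of Ref.~\cite{LT}.

From now on $\beta^2=4\pi$. Following Ref.~\cite{L07}, we add a free
centre-of-mass boson and use $N$ fields $\varphi_j$, with duals
$\vartheta_j$, such that
$\beta\,\vec\alpha_j\cdot\vec\Phi=\sqrt{2\pi}(\varphi_j-\varphi_{j+1})$. Each
$\varphi_j$ describes an SU(2)$_1$ WZNW model, which we call a leg. Its
fundamental field is the O(4) vector
\[
{\bf n}_j=(\cos\sqrt{2\pi}\varphi_j,\ \sin\sqrt{2\pi}\varphi_j,\
\cos\sqrt{2\pi}\vartheta_j,\ \sin\sqrt{2\pi}\vartheta_j),
\]
and the interaction couples the legs along a ring:
\begin{equation}
{\cal H}_{\rm int}=-\sum_{j=1}^Ng_j\,\varepsilon_j,\qquad
\varepsilon_j={\bf n}_j\cdot{\bf n}_{j+1},\qquad
\langle\varepsilon_j(z,\bar z)\varepsilon_j(0)\rangle=|z|^{-2}.
\label{ring}
\end{equation}
The holomorphic currents of the legs are normalized by
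\begin{equation}
S_j^\mu(z)S_k^\nu(0)\sim\delta_{jk}\left[\frac{\delta^{\mu\nu}}{2z^2}
+\frac{i\epsilon^{\mu\nu\kappa}S_j^\kappa(0)}{z}\right],
\label{ope}
\end{equation}
and $T_j=\frac13:\!{\bf S}_j\cdot{\bf S}_j\!:$ are their stress tensors.
Every $\varepsilon_j$ commutes with the total current
${\bf J}=\sum_j{\bf S}_j$ and with its antiholomorphic partner \cite{L07}.
The SU(2)$_N$ sector, made of the added boson and of the Z$_N$ parafermions,
therefore stays critical. The interaction acts only in the coset
SU(2)$_1^N$/SU(2)$_N$, whose central charge is $N(N-1)/(N+2)$.

The central object of our analysis is the field of weight three
\begin{equation}
\fl W=\sum_{j<k<l}{\bf S}_j\cdot({\bf S}_k\times{\bf S}_l)
+\frac i4\sum_{j<k}\left[N-2(k-j)\right]U_{jk},\qquad
U_{jk}={\bf S}_j\cdot\partial{\bf S}_k-{\bf S}_k\cdot\partial{\bf S}_j ,
\label{W}
\end{equation}
where the indices run from $1$ to $N$. Its form is suggested by the classical
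non-Abelian Toda chain \cite{Mik}. Similar densities occur in the conformal
hierarchy of the affine Yangian of gl(2), where each leg carries an
additional boson \cite{CLO}. One can write $W$ as the sum over all triples
$j<k<l$ of
\begin{equation}
{\bf S}_j\cdot({\bf S}_k\times{\bf S}_l)+\frac i4\,(U_{jk}+U_{kl}+U_{lj}),
\label{triple}
\end{equation}
which shows that it is invariant under cyclic shifts of the legs. It also
belongs to the coset. Indeed, by (\ref{ope}), the mode ${\bf J}_1$ maps the
triple product to
$\frac12({\bf S}_j\times{\bf S}_k+{\bf S}_k\times{\bf S}_l
+{\bf S}_l\times{\bf S}_j)$ and maps $U_{jk}$ to
$2i\,{\bf S}_j\times{\bf S}_k+\frac12\partial({\bf S}_k-{\bf S}_j)$. The mode
${\bf J}_2$ annihilates the triple product and maps $U_{jk}$ to
${\bf S}_j-{\bf S}_k$. These terms cancel in (\ref{triple}), and ${\bf J}_0$
and ${\bf J}_{n>2}$ give zero. Finally, $W$ is not a total derivative, since
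it contains products of currents of three different legs.

To compute $\bar\partial W$ in the interacting theory, we use Zamolodchikov's
counting of weights \cite{Zam}. Each $g_j$ has weights $(\frac12,\frac12)$. A
term of order $n$ in the couplings must then multiply a field of weights
$(3-n/2,\,1-n/2)$, so that only $n=1$ and $n=2$ occur. The same counting
forbids any mixing of $W$ with other fields. For $n=2$ the field is
holomorphic and is therefore built from the currents. It is then even under
each of the transformations ${\bf n}_k\to-{\bf n}_k$, which reverses
$g_{k-1}$ and $g_k$. Because $N\geq3$, a product $g_jg_{j'}$ with $j\neq j'$
is odd under at least one of them, and cannot appear. This also excludes such
products from the derivative of any field that occurs at first order. Hence
$\bar\partial W$ is exactly a sum of $N$ contributions, each of which can be
calculated with a single bond switched on. By cyclic invariance it is enough
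to consider the bond between legs 1 and 2.

That problem is free. Two legs are equivalent to four Majorana fermions
\cite{SNT}, a triplet $\xi^\mu$ and a singlet $\psi$, all with propagator
$1/z$:
\begin{equation}
\fl I^\mu\equiv S_1^\mu+S_2^\mu=-\frac i2\epsilon^{\mu\nu\kappa}\xi^\nu\xi^\kappa,
\qquad K^\mu\equiv S_1^\mu-S_2^\mu=i\xi^\mu\psi,\qquad
\varepsilon_1=i\psi\bar\psi .
\label{majorana}
\end{equation}
The coupling $g_1$ gives $\psi$ the mass $m_1=2\pi g_1$, so that
$4\partial\bar\partial\psi=m_1^2\psi$. The triplet and the currents of the
other legs remain holomorphic. We thus have to isolate $\psi$ in $W$. Wick's
theorem gives
\begin{equation}
\fl K^\mu(z)I^\nu(w)=\frac{\epsilon^{\mu\nu\kappa}\psi(z)\xi^\kappa(w)}{z-w}
-\frac12\,\epsilon^{\nu\kappa\kappa'}\psi(z)
:\!\xi^\mu(z)\xi^\kappa(w)\xi^{\kappa'}(w)\!: .
\label{KI}
\end{equation}
With $\Gamma=\xi^1\xi^2\xi^3$, the trace of (\ref{KI}) is
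$-\psi(z)[3\Gamma(w)+(z-w)\partial\Gamma(w)+\ldots]$. The part of
$S_1^\mu(z)S_2^\nu(w)$ which is odd under the exchange of the two legs equals
$\frac14[K^\mu(z)I^\nu(w)-I^\mu(z)K^\nu(w)]$. Expanding it in $z-w$, and
using $T_1-T_2=\frac13{\bf K}\cdot{\bf I}$, we get
\begin{equation}
\fl S_1^\mu S_2^\nu\epsilon^{\mu\nu\kappa}
=\frac12(\partial\psi\,\xi^\kappa-\psi\,\partial\xi^\kappa),\qquad
U_{12}=\frac12(3\,\partial\psi\,\Gamma-\psi\,\partial\Gamma),\qquad
T_1-T_2=-\psi\Gamma .
\label{three}
\end{equation}

Set ${\bf A}={\bf S}_3+\ldots+{\bf S}_N$. The triple products which contain
only one of the legs 1 and 2 combine into expressions in ${\bf I}$, and do
not involve $\psi$. The coefficients of $U_{1k}$ and $U_{2k}$ in (\ref{W})
differ by the same amount for all $k\geq3$. The part of $W$ which depends on
$\psi$ is therefore
\begin{equation}
({\bf S}_1\times{\bf S}_2)\cdot{\bf A}
-\frac i4({\bf K}\cdot\partial{\bf A}-{\bf A}\cdot\partial{\bf K})
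+\frac i4(N-2)\,U_{12}.
\end{equation}
Inserting (\ref{majorana}) and (\ref{three}), we obtain
\begin{equation}
\fl W=W_0+\frac14\left(3\,\partial\psi\,F-\psi\,\partial F\right),\qquad
F=\xi^\mu A^\mu+\frac i2(N-2)\,\Gamma ,
\label{split}
\end{equation}
where neither $W_0$ nor $F$ contains $\psi$. The Klein-Gordon equation for
$\psi$ now yields
\begin{equation}
\bar\partial W=-\frac14\,\partial\left(\bar\partial\psi\,F\right)
+\frac{m_1^2}{4}\,\psi F .
\label{onebond}
\end{equation}
The last term spoils the conservation law for a single bond. However,
$\psi\xi^\mu=iK^\mu$ and (\ref{three}) show that it is a difference:
\begin{equation}
\psi F=i(B_1-B_2),\qquad
B_j={\bf S}_j\cdot\sum_{k\neq j}{\bf S}_k-\frac{N-2}{2}\,T_j .
\end{equation}
Summing (\ref{onebond}) over the bonds, with $m_j=2\pi g_j$, we arrive at the
exact equation
\begin{equation}
\bar\partial W=\partial X+\frac i4\sum_{j=1}^N\left(m_j^2-m_{j-1}^2\right)B_j ,
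\label{main}
\end{equation}
where $X$ is the sum of $-\frac14\bar\partial\psi\,F$ and of its cyclic
images.

Equation (\ref{main}) is our principal result. No non-trivial combination of
the $B_j$ is a derivative, so the spin-two charge
$\int(W\,dz+X\,d\bar z)$ is conserved if and only if all the $|g_j|$ are
equal. In particular, the ring has to be closed: this charge is not conserved
in an open ladder. Parity supplies a second charge, of spin $-2$. In a
massive theory such a pair of charges excludes particle production and
enforces factorized scattering \cite{Parke}. In this standard sense the SDSG
model (\ref{model}) at $\beta^2=4\pi$ is integrable for every $N$.

We turn to the spectrum, in the unfrustrated case $\prod_jg_j>0$. Changing
the signs of some ${\bf n}_j$, we can take $g_j=g>0$, and we put $m=2\pi g$.
A spin-wave expansion around ${\bf n}_1=\ldots={\bf n}_N$ gives one massive
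triplet for each transverse momentum $2\pi a/N$, $a=1,\ldots,N-1$. We
{\it assume} that the coset is gapped and that the triplet $a=1$ survives as
a multiplet of kinks. These connect vacua labelled by the SU(2)$_N$ spins
$0,\frac12,\ldots,\frac N2$, according to the rule for fusion with spin 1.
For two such kinks with rapidity difference $\theta$ we propose
\begin{eqnarray}
S(\theta)=f_1(u)\,P_2-f_1(u)f_{-2}(u)\,P_1+f_{-2}(u)\,P_0 ,
\label{smatrix}\\
f_n(u)=\frac{\sinh[\pi(u+in)/(N+2)]}{\sinh[\pi(u-in)/(N+2)]},\qquad
u=\frac{N\theta}{2\pi},\nonumber
\end{eqnarray}
where $P_J$ projects on the fusion channel of spin $J$ (there is no $P_2$ for
$N=3$). We were led to (\ref{smatrix}) by viewing the kinks as the breathers
of a level-two fractional supersymmetric Toda theory \cite{ABL}, in the limit
where the Toda bosons decouple.

As a function of $u$, (\ref{smatrix}) is the known restricted spin-1 solution
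of the Yang-Baxter equation. It is unitary, has period $i(N+2)$, and is
crossing symmetric under $u\to-i-u$. With $u=-\theta/\pi$ it would describe
perturbed Z$_N$ parafermions \cite{FZ}. Our relation between $u$ and $\theta$
changes its physical content. Crossing now means $u\to iN/2-u$, so the
kink-antikink amplitude is the same matrix evaluated at $u-i(N+2)/2$. The
only pole of (\ref{smatrix}) in the physical strip is at $u=i$, i.e.
$\theta=2\pi i/N$. It appears in the channels $P_2$ and $P_1$, in both with
the sign of residue required for a bound state, because
$-f_{-2}(i)=\sin\frac{\pi}{N+2}/\sin\frac{3\pi}{N+2}>0$. Repeated fusion
gives strings of $a$ kinks spaced by $i$ in $u$, with masses
\begin{equation}
M_a=M\sin\frac{\pi a}{N},\qquad a=1,\ldots,N-1 .
\label{masses}
\end{equation}
The $a$-th multiplet carries the product of the spins $(a+1)/2$ and
$(a-1)/2$, that is, the spins $1,\ldots,\min(a,N-a)$. In restricted models
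the exchange of the spins $J$ and $N/2-J$ amounts to a shift of $u$ by half a
period \cite{BR}, so the multiplet $a=N-1$ is the antikink. We take this to
be the complete spectrum.

The thermodynamics follows from the Bethe ansatz for the restricted spin-1
chain \cite{BR}. Consider kinks with parameters $u_k$ on a circle of length
$L$, and let $v_l$ be the auxiliary Bethe roots. Up to constant phases, the
quantization conditions are
\begin{equation}
\fl e^{iM_1L\sinh\theta_k}Z(u_k)=1,\qquad Z(v_l)=1,\qquad
Z(w)=\frac{\prod_kf_1(w-u_k)}{\prod_lf_1(w-v_l)} .
\label{bethe}
\end{equation}
We adopt the usual string hypothesis: the $v_l$ form strings of length
$a\leq N$, and those of length $N$ have no holes. Let $\sigma_a$ and $\rho_a$
be the densities of $u$-strings and $v$-strings per unit of $\theta$, and
$\sigma_a^h$, $\rho_a^h$ the densities of their holes. Define
\begin{equation}
({\cal K}h)_a(\theta)=\int d\theta'\,
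\frac{N\left[h_{a-1}(\theta')+h_{a+1}(\theta')\right]}
{4\pi\cosh[N(\theta-\theta')/2]} .
\label{kernel}
\end{equation}
The standard kernel between strings is $(1-{\cal K})^{-1}-1$, the inverse
being taken on the nodes $1,\ldots,N+1$ \cite{BR}. Since one function $Z$
governs both kinds of strings, (\ref{bethe}) gives
$\rho+\rho^h=[(1-{\cal K})^{-1}-1](\sigma-\rho)$, and the same expression
enters the equation for $\sigma+\sigma^h$ with the opposite sign. Applying
$1-{\cal K}$ and using $\rho_N^h=\sigma_N=0$, we find for $1\leq a\leq N-1$
\begin{equation}
\fl \rho_a+\rho_a^h=[{\cal K}(\sigma+\rho^h)]_a,\qquad
\sigma_a+\sigma_a^h=\frac{M_a}{2\pi}\cosh\theta-(\rho_a+\rho_a^h).
\label{densities}
\end{equation}
Here and below, $h_0=h_N=0$ in (\ref{kernel}). We minimize the free energy at
temperature $T=1/R$ with respect to $\sigma$ and $\rho^h$ \cite{AlZam}. In
terms of $Y_a=\sigma_a/\sigma_a^h$ and $y_a=\rho_a^h/\rho_a$, this gives the
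thermodynamic Bethe ansatz (TBA) equations
\begin{equation}
\ln y={\cal K}\left[\ln(1+y)-\ln(1+Y)\right],\qquad
Y_a=y_a\,e^{-RM_a\cosh\theta}.
\label{tba}
\end{equation}
The ground-state energy of the coset on a circle of length $R$ is, up to a
term linear in $R$,
\begin{equation}
E(R)=-\sum_{a=1}^{N-1}M_a\int\frac{d\theta}{2\pi}\,\cosh\theta\,\ln(1+Y_a).
\label{energy}
\end{equation}
The relevant solution tends at large $|\theta|$ to the constants
$y_a^\infty$ given by
$1+y_a^\infty=\sin^2\frac{\pi(a+1)}{N+2}/\sin^2\frac{\pi}{N+2}$.

These equations can be confronted with the Hamiltonian in several ways.
First, as $R\to0$ a plateau develops on which $Y_a=y_a$, and hence
$Y_a=y_a=1$. Let ${\cal L}$ be the Rogers dilogarithm, with ${\cal L}(1)=1$.
In the standard evaluation of the central charge \cite{AlZam}, $Y_a$ and
$y_a$ enter with opposite signs, so their plateau contributions cancel. What
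remains is
\begin{equation}
\fl c=\sum_{a=1}^{N-1}\left[1-{\cal L}\left(\frac{1}{1+y_a^\infty}\right)\right]
=N-1-\frac{2(N-1)}{N+2}=\frac{N(N-1)}{N+2},
\end{equation}
where we used the sum rule of Ref.~\cite{KR}. This is the central charge of
the coset, for every $N$. Moreover, with
$y^\pm(\theta)=y(\theta\pm i\pi/N)$, Eq. (\ref{tba}) implies
\begin{equation}
\fl y_a^+y_a^-=\prod_b\frac{1+y_b}{1+Y_b},\qquad
Y_a^+Y_a^-=\prod_b\frac{1+1/y_b}{1+1/Y_b},
\end{equation}
where $b$ runs over the neighbours of $a$ in $1,\ldots,N-1$. For $N=3$ this
is the known $Y$-system \cite{Rav} of the ${\cal W}_3$ theory found in
Ref.~\cite{L07}.

To go further, put $\ell_a=\frac12RM_a\cosh\theta$, and write
$\ln y_a=\eta_a+\ell_a$ and $\ln Y_a=\eta_a-\ell_a$. For $N\geq3$ one has
${\cal K}\ell=\ell$, so (\ref{tba}) becomes
\begin{equation}
\eta={\cal K}\left[2\,{\rm artanh}\left(\tanh\frac\eta2\,
\tanh\frac\ell2\right)\right].
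\label{eta}
\end{equation}
The right-hand side of (\ref{tba}) is an increasing function of $\ln y$. Its
iterates, started from $\ln y=0$, increase and stay below both $\ell$ and
$\ln y^\infty$. They converge to the solution we need, which thus obeys
\begin{equation}
-\ell\leq\eta\leq0,\qquad
|\eta|\leq{\cal K}\left[\,|\eta|\tanh(\ell/2)\right].
\label{bound}
\end{equation}
On the plateau, (\ref{bound}) makes $\eta$ of higher order than $\ell$, and
$\ln(1+Y_a)=\ln2-\ell_a/2+\ldots\,$. The plateau has width $2\ln(1/R)$, so
the constant part of $\cosh^2\theta$ produces in (\ref{energy}) the term
$(8\pi)^{-1}\sum_aM_a^2\,R\ln(1/R)$. In second-order perturbation theory, on
the other hand, each bond contributes as a free Majorana fermion of mass $m$,
which gives $(4\pi)^{-1}Nm^2R\ln(1/R)$. Since $\sum_aM_a^2=NM^2/2$, we
conclude that
\begin{equation}
M=2m=4\pi g .
\label{masscoupling}
\end{equation}
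No free parameter is left.

The limit $N\to\infty$ can be taken explicitly. The kernel in (\ref{kernel})
then concentrates at $\theta'=\theta$, and
$\ell_a\leq\ell_*\equiv Rm\cosh\theta$. Iterating (\ref{bound}) $n$ times
gives $\limsup_{N\to\infty}\max_a|\eta_a|\leq\ell_*\tanh^n(\ell_*/2)$ for
every $n$. Hence $\eta\to0$. As $Y_a\leq e^{-\ell_a}$, the limit can be taken
inside (\ref{energy}):
\begin{equation}
\fl \lim_{N\to\infty}\frac{E(R)}{N}=2\int_0^\pi\frac{dk}{\pi}\,E_{\rm F}(m\sin k),
\qquad E_{\rm F}(\mu)=-\int\frac{dp}{2\pi}
\ln\left(1+e^{-R\sqrt{p^2+\mu^2}}\right).
\label{largeN}
\end{equation}
Here $E_{\rm F}(\mu)$ is the energy of one Majorana fermion of mass $\mu$.
Because $2\int_0^\pi\sin^4k\,dk/\pi=3/4$, Eq. (\ref{largeN}) predicts that
the term of order $m^4$ per bond is three quarters of its value for an
isolated bond.

This prediction is sensitive to the interaction between bonds, and can be
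checked without any use of integrability. Take $R=2\pi$ and $N\geq5$. At
fourth order, the symmetries ${\bf n}_k\to-{\bf n}_k$ and the independence of
disjoint bonds leave only
\begin{equation}
E^{(4)}=\sum_j\left(e_1m_j^4+e_2m_j^2m_{j+1}^2\right).
\end{equation}
Expanding $-\frac12\sum_r\sqrt{r^2+m^2}$, with $r$ running over the
half-odd integers, gives $e_1=7\zeta(3)/8$. To find $e_2$ we keep $m_1$
finite and work to second order in $m_2$. With $z=t+ix$, the energy shift is
\begin{equation}
-m_2^2\int_0^\infty dt\int_0^{2\pi}\frac{dx}{2\pi}\,
\langle\varepsilon_2(z,\bar z)\,\varepsilon_2(0)\rangle_{m_1}.
\label{shift}
\end{equation}
The field ${\bf n}_2$ is a product of order and disorder operators of the
four Ising models in (\ref{majorana}) \cite{SNT}. The part of the correlator
which is even in $m_1$ is therefore
$\frac12(C+\tilde C)\,|2\sinh(z/2)|^{-7/4}$, where $C$ and $\tilde C$ are the
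order and disorder correlators of the Ising model of mass $m_1$. If one
writes $C=e^{\chi/2}\cosh(\omega/2)$ and
$\tilde C=e^{\chi/2}\sinh(\omega/2)$, then
$\nabla^2\omega=\frac12m_1^2\sinh2\omega$ and
$\nabla^2\chi=\frac12m_1^2(1-\cosh2\omega)$, on the cylinder as on the plane
\cite{Ising}. The sum of these equations is
\begin{equation}
\nabla^2\ln(C+\tilde C)=\frac{m_1^2}{4}
\left[1-\left(\frac{C-\tilde C}{C+\tilde C}\right)^2\right].
\end{equation}
As $C-\tilde C$ is of order $m_1$, the coefficient of $m_1^2$ in
$\ln(C+\tilde C)$ has Laplacian $1/4$. It is periodic in $x$ and even in $t$,
vanishes at $z=0$ by the OPE, and grows at most like a power of $t$. It must
therefore equal $t^2/8$. The average of $|2\sinh(z/2)|^{-2}$ over $x$ is
$1/(2\sinh t)$, and (\ref{shift}) gives
\begin{equation}
e_2=-\int_0^\infty\frac{t^2\,dt}{16\sinh t}=-\frac{7\zeta(3)}{32},\qquad
e_1+e_2=\frac34\,e_1 ,
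\end{equation}
in exact agreement with (\ref{largeN}).

We now describe three physical consequences of this solution. The first
concerns a tube of $N$ Luttinger liquids, in which Josephson tunnelling
between neighbours competes with the locking of their density waves. When
both couplings have dimension one and equal strength, the relative modes are
governed by (\ref{model}). Unlike in the marginal case, the self-dual point
is critical. The Z$_N$ parafermions anticipated in Ref.~\cite{L07} are the
only massless relative modes, and all the others lie above the gap
$4\pi g\sin(\pi/N)$. The free energy density
\begin{equation}
f(T)=-\frac{\pi(N-1)}{3(N+2)}\,T^2+T\,E(1/T)
\end{equation}
describes the whole crossover from $c=N-1$ to $c=2(N-1)/(N+2)$. In the form
(\ref{ring}), the model is also the tube version of the theory proposed for
spin ladders with ring exchange \cite{CLM}, provided the marginal
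current-current couplings are neglected.

The second is deconfinement. In centre-stabilized SU($N$) Yang-Mills theory
on a small circle, the elementary monopoles and the lightest charged bosons
both carry the affine simple roots, and at finite temperature they form an
electric-magnetic Coulomb gas \cite{SU}. At vanishing topological angle, and
at the self-dual point with equal fugacities, this gas is the model
(\ref{model}) with $\beta^2=4\pi$. It is thus integrable for any number of
colours, and (\ref{masses}) and (\ref{masscoupling}) give the masses of its
non-critical modes.

The third is the limit of infinitely many legs. Equation (\ref{ring}) then
defines a theory in $2+1$ dimensions, of the kind used by Senthil and Fisher
\cite{SF} to describe the competition between N\'eel and valence-bond orders
with an O(4) vector. With the same sign of the Wess-Zumino term on all the
legs, as here, its classical continuum limit is the integrable chiral model
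of Ward \cite{Ward}. By (\ref{largeN}), the free energy per leg and per unit
length is
\begin{equation}
f(T)=-2T\int_0^\pi\frac{dk}{\pi}\int\frac{dp}{2\pi}\,
\ln\left(1+e^{-\sqrt{p^2+m^2\sin^2k}/T}\right).
\label{stack}
\end{equation}
This is the free energy of free fermions, although the model is interacting
and bosonic. At high temperature it reproduces $c=1$ per leg. At low
temperature it reduces to $-3\zeta(3)T^3/(2\pi m)$. A massless boson with
unit longitudinal velocity and with the transverse velocity $m$, read from
(\ref{masses}) and (\ref{masscoupling}), contributes
$-\zeta(3)T^3/(2\pi m)$. Equation (\ref{stack}) thus counts exactly three
such bosons, which are the Goldstone modes of an ordered O(4) vector. This is
one more test of the $S$-matrix.

Several questions are left open. The frustrated ring, $\prod_jg_j<0$, also
obeys (\ref{main}), but is not described by (\ref{smatrix}). We have not
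analysed the higher poles of the fused amplitudes, and we make no claim about
the model with all the roots at $\beta^2=4\pi$ when $N\geq4$. A lattice
derivation of (\ref{tba}), and an extension of (\ref{main}) to the other
affine Dynkin diagrams, are natural next steps.

\begin{thebibliography}{99}
\bibitem{LT} Lecheminant P and Totsuka K 2006 {\it J. Stat. Mech.} L12001
(cond-mat/0610254)
\bibitem{BH} Boyanovsky D and Holman R 1991 {\it Nucl. Phys.} B {\bf 358} 619
\bibitem{AD} Andrei N and Destri C 1984 {\it Nucl. Phys.} B {\bf 231} 445
\bibitem{KTK} Kogan I I, Tekin B and Kovner A 2001 {\it J. High Energy Phys.}
JHEP05(2001)062
\bibitem{LGN} Lecheminant P, Gogolin A O and Nersesyan A A 2002
{\it Nucl. Phys.} B {\bf 639} 502
\bibitem{L07} Lecheminant P 2007 {\it Phys. Lett.} B {\bf 648} 323
(hep-th/0610046)
\bibitem{dVF} de Vega H J and Fateev V A 1991 {\it Int. J. Mod. Phys.} A
{\bf 6} 3221
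\bibitem{CLM} Capponi S, Lecheminant P and Moliner M 2013 {\it Phys. Rev.} B
{\bf 88} 075132 (arXiv:1304.6877)
\bibitem{LBF} Lin H-H, Balents L and Fisher M P A 1998 {\it Phys. Rev.} B
{\bf 58} 1794
\bibitem{Mik} Mikhailov A V 1981 {\it Physica} D {\bf 3} 73
\bibitem{CLO} Chistyakova E, Litvinov A and Orlov P 2021 arXiv:2110.05870
\bibitem{Zam} Zamolodchikov A B 1989 {\it Adv. Stud. Pure Math.} {\bf 19} 641
\bibitem{SNT} Shelton D G, Nersesyan A A and Tsvelik A M 1996
{\it Phys. Rev.} B {\bf 53} 8521
\bibitem{Parke} Parke S 1980 {\it Nucl. Phys.} B {\bf 174} 166
\bibitem{ABL} Ahn C, Bernard D and LeClair A 1990 {\it Nucl. Phys.} B
{\bf 346} 409
\bibitem{FZ} Fateev V A and Zamolodchikov Al B 1991 {\it Phys. Lett.} B
{\bf 271} 91; Fateev V A, Onofri E and Zamolodchikov Al B 1993
{\it Nucl. Phys.} B {\bf 406} 521
\bibitem{BR} Bazhanov V V and Reshetikhin N Yu 1989
{\it Int. J. Mod. Phys.} A {\bf 4} 115
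\bibitem{AlZam} Zamolodchikov Al B 1990 {\it Nucl. Phys.} B {\bf 342} 695
\bibitem{KR} Kirillov A N and Reshetikhin N Yu 1987 {\it J. Phys. A: Math.
Gen.} {\bf 20} 1587
\bibitem{Rav} Ravanini F 1992 hep-th/9202020; Martins M J 1992 hep-th/9201032
\bibitem{Ising} Lisovyy O 2002 {\it Adv. Theor. Math. Phys.} {\bf 5} 909;
Fonseca P and Zamolodchikov A 2003 hep-th/0309228
\bibitem{SU} Simic D and \"Unsal M 2012 {\it Phys. Rev.} D {\bf 85} 105027
\bibitem{SF} Senthil T and Fisher M P A 2006 {\it Phys. Rev.} B {\bf 74}
064405
\bibitem{Ward} Ward R S 1988 {\it J. Math. Phys.} {\bf 29} 386; for recent
work see Cole L T 2026 arXiv:2609.04374
\end{thebibliography}
\end{document}
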